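\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}
\title[Critical radius of spherical harmonics and monochromatic waves]{The exact critical radius of spherical harmonics and a sharp threshold for monochromatic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Adler proved that the immersion of $S^d$ by spherical harmonics of level $n$ has critical radius bounded below as $n\to\infty$. We compute this radius for every $n$ and $d$, and find the best lower bound independent of both. We then extend their theorem to every closed Riemannian manifold, using the eigenfunctions with frequencies in $[\lambda,\lambda+w]$. The critical radius stays bounded below if $wT_*>2\pi$, where $T_*$ is the first time at which a positive measure of geodesics from one point refocuses. For generic metrics it has an explicit universal limit, for every $w>0$. The threshold is sharp: throughout the range $wT_*\le 2\pi$ there are aperiodic counterexamples. Finally, we determine the Zoll manifolds on which the theorem holds for single spectral clusters.
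\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $\phi_1,\dots,\phi_k$, $k=k_n^d$, be a real orthonormal basis of the spherical harmonics of level $n$, that is, of the solutions of
\[
\Delta\phi=-n(n+d-1)\phi
\]
on the unit sphere $S^d$. If $s_d$ is the area of $S^d$, then
\[
i_n^d=\sqrt{s_d/k}\;(\phi_1,\dots,\phi_k)
\]
maps $S^d$ into $S^{k-1}$. The image is an embedded sphere for odd $n$ and an embedded projective space for even $n\ge2$.

The \emph{reach}, or \emph{critical radius}, of a closed set $X\subset\R^k$ is the largest $r$ such that every point at distance less than $r$ from $X$ has a unique nearest point in $X$. The main theorem of Feng and Adler \cite{FA} states that, for large $n$, the reach $r_{n,d}$ of $i_n^d(S^d)$ is at least a positive constant depending on $d$. Their constant is an infimum of expressions in Bessel functions. They suggested that their method should extend to short spectral windows on Zoll and aperiodic manifolds, and asked how the reach is related to the geodesic flow.

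Later work concerns the long window $[0,\lambda]$. Feng, Xu and Adler \cite{FXA} treated it on spheres, and Feng, Yao and Adler \cite{FYA} showed that on any closed manifold the reach has a universal limit. For that window the remainder in the local Weyl law is negligible, and the flow plays no role. For a window of fixed length the remainder can be as large as the main term.

We first give the exact form of the theorem of \cite{FA}, and then take up short windows.

\subsection{The immersion of the sphere}
Let $P_{n,d}$ be the ultraspherical polynomial of degree $n$ and index $(d-1)/2$, normalized by $P_{n,d}(1)=1$. Clearly $r_{1,d}=1$. For $n\ge2$ define $m_{n,d}$ and $K_{n,d}>0$ by
\begin{align*}
m_{n,d}&=\max\{P_{n,d}(x):P_{n,d}'(x)=0\},\\
K_{n,d}^2&=\frac d{d+2}\Big(3-\frac{2(d-1)}{n(n+d-1)}\Big).
\end{align*}

\begin{theorem}\label{t:exact}
For all $n\ge2$ and $d\ge2$,
\begin{equation}\label{e:exact}
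r_{n,d}=\min\Big\{\frac1{K_{n,d}},\ \sqrt{\frac{1-m_{n,d}}2}\Big\}.
\end{equation}
The critical radius of $i_n^d(S^d)$ within $S^{k-1}$ is $\arcsin r_{n,d}$.
\end{theorem}

Put $B(t)=\Gamma(d/2)(2/t)^{d/2-1}J_{d/2-1}(t)$. Let $b_1>b_2>\cdots$ be the values of $|B|$ at its successive positive critical points, which are the positive zeros of $J_{d/2}$. Define
\[
r_d=\min\Big\{\sqrt{\frac{d+2}{3d}},\sqrt{\frac{1-b_2}2}\Big\},\qquad
r_d'=\min\Big\{\sqrt{\frac{d+2}{3d}},\sqrt{\frac{1-b_1}2}\Big\}.
\]

\begin{corollary}\label{c:exact}
\begin{enumerate}
\item For all $n$ and $d$,
\[
r_{n,d}\ge\sqrt{(5-\sqrt5)/10}=0.5257\ldots,
\]
with equality exactly when $n=3$ and $d=2$. For $d\ge3$ we have $r_{n,d}>1/\sqrt3$, and no larger constant works for all such $d$.
\item For every $n\ge2$, the minimum in \eqref{e:exact} equals the first term if $d\ge11$, and the second if $d\le4$.
\item As $n\to\infty$, $r_{n,d}\to r_d$ along even $n$ and $r_{n,d}\to r_d'$ along odd $n$. These limits agree if and only if $d\ge6$.
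\end{enumerate}
\end{corollary}

For example, $r_2\approx0.5916$ and $r_2'\approx0.5465$.

\subsection{Immersions of general manifolds}
Let $(M,g)$ be a smooth, closed, connected manifold of dimension $d\ge2$ and volume $V$. Let $\{\phi_j\}$ be a real orthonormal basis of $L^2(M)$ with $\Delta\phi_j=-\lambda_j^2\phi_j$. Fix $w>0$, let $k_\lambda$ be the number of frequencies $\lambda_j$ in $[\lambda,\lambda+w]$, and set
\[
i_\lambda=\sqrt{V/k_\lambda}\;(\phi_j)_{\lambda_j\in[\lambda,\lambda+w]}:\ M\to\R^{k_\lambda}.
\]
For $x,y\in M$, let $T(x,y)\in(0,\infty]$ be the supremum of those $T$ for which
\[
\{\xi\in S_xM:\ \exp_x(t\xi)=y\text{ for some }0<t\le T\}
\]
has measure zero in the unit sphere $S_xM$. The \emph{focusing time} of $M$ is
\[
T_*=\inf_{x,y}T(x,y).
\]
It is at least the conjugate radius, and hence at least the injectivity radius.

\begin{theorem}\label{t:general}
Suppose that $\eps=2\pi/(wT_*)$ is less than $1$. Then $i_\lambda$ is an embedding for all large $\lambda$, and
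\[
\frac{1-\eps}{1+\eps}\,r_d\le\liminf_{\lambda\to\infty}\reach i_\lambda(M)\le\limsup_{\lambda\to\infty}\reach i_\lambda(M)\le\frac{1+\eps}{1-\eps}\,r_d .
\]
\end{theorem}

\begin{corollary}\label{c:generic}
In each of the following cases $T_*=\infty$, so that $\reach i_\lambda(M)\to r_d$ for every $w>0$:
\begin{enumerate}
\item $g$ has no conjugate points;
\item $M$ is a Riemannian product of two manifolds of positive dimension;
\item $g$ is real analytic and $\pi_1(M)$ is infinite;
\item $M$ is arbitrary and $g$ lies in a certain dense $G_\delta$ set of smooth metrics.
\end{enumerate}
\end{corollary}

The maps $i_\lambda$ were studied by Zelditch \cite{Z}. The closest earlier result is due to Canzani and Hanin \cite{CH}, who proved that they are embeddings when $T_*=\infty$, but did not consider the reach.

The hypothesis $wT_*>2\pi$ cannot be relaxed, even to $wT_*\ge2\pi$. Recall that a metric is \emph{aperiodic} if its closed geodesics form a null set in the unit tangent bundle.

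\begin{theorem}\label{t:sharp}
For every $d\ge2$ there are real analytic, aperiodic metrics on $S^d$, arbitrarily $C^\infty$-close to the round metric, with $T_*=\pi$ and the following property. For every $0<w\le2$, the reach of $i_\lambda(S^d)$ is zero for an unbounded set of $\lambda$.
\end{theorem}

In particular, the unit window version of the theorem of \cite{FA} fails on some aperiodic manifolds.

By a \emph{Zoll manifold} we mean one whose geodesics are all simple closed curves of length $2\pi$. Its frequencies lie in clusters $n+\beta+O(1/n)$, with $\beta$ constant. Let $i_n$ be the map formed as above from the $n$-th cluster. Call two distinct points $x,y$ \emph{twins} if the geodesic flow at time $\pi$ carries $S_xM$ onto $S_yM$ and preserves their surface measures.

\begin{theorem}\label{t:zoll}
A Zoll manifold satisfies $\liminf_{n\to\infty}\reach i_n(M)>0$ if and only if it has no twins or is the round sphere.
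\end{theorem}

The poles of a Zoll sphere of revolution \cite[Chapter 4]{Bes} are twins, by symmetry. So among these metrics the theorem of \cite{FA} holds only for the round one.

\subsection{Consequences for random spherical harmonics}
Let $\Phi=\sum a_j\phi_j$ be a spherical harmonic of level $n$, with $a$ uniform on $S^{k-1}$. Let $\kappa=1$ for odd $n$ and $\kappa=1/2$ for even $n$, and let $\chi$ denote the Euler characteristic. The tail formulae of \cite{FA} were proved for large $n$ and above an unspecified level. They now hold for every $n$, above an explicit level.

\begin{corollary}\label{c:random}
Let $n,d\ge2$ and $(1-r_{n,d}^2)^{1/2}<c<1$; this range always contains $[0.851,1)$. With $u=c\sqrt{k/s_d}$,
\[
\mathbb P\{\sup\Phi>u\}=\kappa\,\mathbb E\,\chi(\{\Phi>u\}),
\]
and both sides are given exactly by Weyl's tube formula. For $d=2$ they equal
\[
\frac{\kappa\,\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n)}\Big(n(n+1)\,c\,(1-c^2)^{n-1}+2\int_c^1(1-s^2)^{n-1}ds\Big).
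\]
\end{corollary}

\subsection{A roadmap}
Section \ref{s:kernels} gathers what we need about spectral kernels, and Section \ref{s:reach} contains two lemmas on the reach. The sphere is treated in Section \ref{s:sphere} and general manifolds in Section \ref{s:general}. The idea there is that one does not need asymptotics for the projection kernel. It is enough to bound it from both sides as a quadratic form, and Selberg's extremal functions do this exactly when $wT_*>2\pi$. Theorems \ref{t:sharp} and \ref{t:zoll} are proved in Sections \ref{s:sharp} and \ref{s:zoll}, and Section \ref{s:closing} mentions what remains open.

\section{Spherical harmonics and spectral kernels}\label{s:kernels}

\subsection{Basic facts on the sphere}
If $\theta$ is the angle between $x$ and $y$, the addition theorem gives
\begin{equation}\label{e:add}
\langle i_n^d(x),i_n^d(y)\rangle=P_{n,d}(\cos\theta).
\end{equation}
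With $\ell=n(n+d-1)$, the polynomial $P=P_{n,d}$ solves $(1-x^2)P''-dxP'+\ell P=0$. Evaluating this equation and its derivative at $x=1$ gives
\begin{equation}\label{e:der}
P'(1)=\frac\ell d,\qquad P''(1)=\frac{\ell(\ell-d)}{d(d+2)}.
\end{equation}
By \eqref{e:add}, the Euclidean metric $g_E$ pulls back to $P'(1)$ times the round metric.

The polynomial $P$ has the parity of $n$, and $|P|<1$ on $(-1,1)$. Its critical values, read from right to left, are $(-1)^j\mu_j(n)$, $1\le j\le n-1$, with $\mu_j(n)>0$. We use three classical facts:
\begin{itemize}
\item $\mu_j(n)$ is strictly decreasing in $j$ for $j\le n/2$ \cite[\S7.33]{Sze};
\item $\mu_1(n)$ is strictly decreasing in $n$ \cite{Sza};
\item $P_{n,d}(\cos(z/n))\to B(z)$ locally uniformly in $\mathbb C$ \cite[Theorem 8.1.1]{Sze}, and hence $\mu_j(n)\to b_j$.
\end{itemize}

\subsection{Kernels on a closed manifold}
We identify vectors with covectors, and write $\Lambda=\sqrt{-\Delta}$ and $c_d=(2\pi)^{-d}s_{d-1}$. All pseudodifferential operators are classical. We quote three results.

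The first is H\"ormander's local Weyl law \cite{H68}; see \cite{CH} or \cite[\S3]{FYA} for this form of it. Uniformly on $M\times M$,
\begin{equation}\label{e:weyl}
\sum_{\lambda_j\le\mu}\phi_j(x)\phi_j(y)=c_d\int_0^\mu s^{d-1}B(s\dist(x,y))\,ds+O((1+\mu)^{d-1}).
\end{equation}

Second, if $A$ is a pseudodifferential operator of order $0$ with principal symbol $a$, then for $\mu\ge1$
\begin{equation}\label{e:cluster}
\sum_{\lambda_j\in[\mu,\mu+1]}|A\phi_j(x)|^2\le C\mu^{d-1}\int_{S_xM}|a|^2+C_A\mu^{d-2},
\end{equation}
where $C$ does not depend on $A$. This is \cite[Proposition 2.2]{SZ}, tested against a nonnegative function whose Fourier transform has small support. For $A$ of order $m$, applying \eqref{e:cluster} to $A(1+\Lambda)^{-m}$ bounds the sum by $O(\mu^{d-1+2m})$.

Third, $e^{it\Lambda}$ is a Fourier integral operator associated with the geodesic flow \cite{DG}. In particular, if $A$ is microlocally the identity near every $\xi\in S_xM$ with $\exp_x(\pm t\xi)=y$, then the kernel of $(1-A)e^{it\Lambda}$ is smooth near $(t,x,y)$.

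For a Schwartz function $\psi$, put $\hat\psi(t)=\int\psi(s)e^{-ist}ds$ and
\[
\Pi^\psi_\lambda(x,y)=\frac1{c_d\lambda^{d-1}}\sum_j\psi(\lambda_j-\lambda)\phi_j(x)\phi_j(y).
\]
The next lemma is a finite time version of the argument of Safarov \cite{Saf}, Sogge--Zelditch \cite{SZ} and Canzani--Hanin \cite{CH}.

\begin{lemma}\label{l:kernel}
Let $\lambda\to\infty$ along a sequence, and let $x_\lambda\to x$ and $y_\lambda\to y$. If $\hat\psi$ has compact support in $(-T(x,y),T(x,y))$, then
\[
\Pi^\psi_\lambda(x_\lambda,y_\lambda)=\hat\psi(0)\,B(\lambda\dist(x_\lambda,y_\lambda))+o(1).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For small $\delta>0$, write $\psi=\psi_0+\psi_1$ with $\hat\psi_0(t)=\hat\psi(t)\zeta(t/\delta)$. Then $\psi_0$ is the convolution of $\psi$ with $\delta\check\zeta(\delta\,\cdot)$, so $\|\psi_0'\|_{L^1}\le C\delta$.

Insert \eqref{e:weyl} into $\Pi_\lambda^{\psi_0}$. After an integration by parts, the remainder contributes at most $C\delta+o(1)$. With $t_\lambda=\lambda\dist(x_\lambda,y_\lambda)$, the main term contributes
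\[
\int_{-\lambda}^\infty\psi_0(s)(1+s/\lambda)^{d-1}B((1+s/\lambda)t_\lambda)\,ds=\hat\psi(0)B(t_\lambda)+o(1).
\]
Here we used dominated convergence and the fact that $B$ is continuous and vanishes at infinity.

The function $\hat\psi_1$ is supported in $\delta\le|t|\le T$, for some $T<T(x,y)$. The set of $\xi\in S_xM$ with $\exp_x(t\xi)=y$ for some such $t$ is compact and null. Given $\eta>0$, we can therefore choose $A$ of order $0$, microlocally the identity near this set, with $\int_{S_zM}|a|^2\le\eta^2$ for all $z$ near $x$. Split $\phi_j(x_\lambda)$ as $A\phi_j(x_\lambda)+(1-A)\phi_j(x_\lambda)$.

By \eqref{e:cluster} and the Cauchy--Schwarz inequality on unit intervals, the first part contributes at most $C_\delta\eta+o(1)$ to $\Pi_\lambda^{\psi_1}$. The second contributes
\[
\frac1{2\pi c_d\lambda^{d-1}}\int\hat\psi_1(t)e^{-it\lambda}\big((1-A)e^{it\Lambda}\big)(x_\lambda,y_\lambda)\,dt,
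\]
which tends to zero because the kernel is smooth near $\operatorname{supp}\hat\psi_1\times\{(x,y)\}$. Now let $\eta\to0$, and then $\delta\to0$.
\end{proof}

\section{The critical radius}\label{s:reach}

By Federer's theorem \cite[Theorem 4.18]{Fed}, a closed set $X\subset\R^k$ with tangent cones $\Tan(X,y)$ satisfies
\begin{equation}\label{e:fed}
\reach X=\inf_{x\ne y\in X}\frac{|x-y|^2}{2\dist(x-y,\Tan(X,y))}.
\end{equation}
Suppose that $X$ is a closed submanifold of $S^{k-1}$, and let $x^\perp$ be the component of $x$ orthogonal to both $y$ and $T_yX$. The critical radius $\rho$ of $X$ within the sphere satisfies $\cot\rho=\sup|x^\perp|/(1-\langle x,y\rangle)$ \cite{TK}. The squared distance in \eqref{e:fed} is $(1-\langle x,y\rangle)^2+|x^\perp|^2$, and so
\begin{equation}\label{e:sin}
\reach X=\sin\rho.
\end{equation}

It is known that the reach of a compact submanifold is governed either by curvature or by a chord normal at both ends \cite{AKC}. This was used for Veronese and Segre--Veronese manifolds in \cite{CLR,BE}. We need a one-variable version that also covers the noncompact Bessel limit, and prove it by a comparison of Schur type.

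\begin{lemma}\label{l:curve}
Let $\gamma$ be a smooth unit speed curve in the unit sphere of a real Hilbert space, with $\langle\gamma(s),\gamma(s+t)\rangle=p(t)$ for all real $s,t$. Put $K=\sqrt{p^{(4)}(0)}$ and
\[
R(t)=\frac{1-p(t)}{\sqrt{2-2p(t)-p'(t)^2}}.
\]
Then $R(t)\to1/K$ as $t\to0$. Suppose that $t_1>0$, $p'(t_1)=0$ and $p<1$ on $(0,t_1]$. If $m$ is the largest critical value of $p$ on $(0,t_1]$, then
\[
\inf_{0<t\le t_1}R(t)=\min\big\{1/K,\ \sqrt{(1-m)/2}\big\}.
\]
\end{lemma}

\begin{proof}
Let $q=1-p$. From $q=t^2/2-K^2t^4/24+O(t^6)$ we get $2q-q'^2=K^2t^4/4+O(t^6)$, which gives the limit at $0$. Also $R\ge\sqrt{q/2}$, with equality at critical points. Hence the infimum is at most the stated minimum.

The unit vector $\gamma'$ moves with speed $|\gamma''|=K$. Therefore
\[
q''(t)=\langle\gamma'(0),\gamma'(t)\rangle\ge\cos Kt,\qquad0\le Kt\le\pi.
\]
Put $s=Kt$ and write $K^2q=1-\cos s+v(s)$. Then $v(0)=v'(0)=0$ and $v''\ge0$ on $[0,\pi]$, so $v,v'\ge0$ there. The function $v'\sin s-v\cos s$ vanishes at $0$ and has derivative $(v''+v)\sin s\ge0$. Thus
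\[
(Kq')^2+(1-K^2q)^2=(\sin s+v')^2+(\cos s-v)^2\ge1.
\]
This says that $2q-q'^2\le K^2q^2$, that is, $R\ge1/K$ on $(0,\pi/K]$.

We have also shown that $q'>0$ on $(0,\pi/K)$ and that $q(\pi/K)\ge2/K^2$. On $[\pi/K,t_1]$, the minimum of $q$ is attained at $\pi/K$ or at a critical point. So $q\ge\min\{2/K^2,1-m\}$ there, and the bound $R\ge\sqrt{q/2}$ completes the proof.
\end{proof}

The model for all our limits is the map $F(u)=e^{i\langle u,\cdot\rangle}$ from $\R^d$ to $L^2(S^{d-1};\mathbb C)$. We give $S^{d-1}$ its uniform probability measure, and regard the target as a real Hilbert space. Then $\langle F(u),F(v)\rangle=B(|u-v|)$, and for $|u-v|=t$ the quotient in \eqref{e:fed} is
\[
R_\infty(t)=\frac{1-B(t)}{\sqrt{2-2B(t)-dB'(t)^2}}.
\]
It is finite, because $F(u)-F(0)$ has nonzero real part while the $\partial_jF(0)$ are imaginary. Apply Lemma \ref{l:curve} to $p(t)=B(\sqrt d\,t)$, with $t_1$ an arbitrarily large critical point. Here $K^2=3d/(d+2)$, and the critical values are $(-1)^jb_j$. Since also $R_\infty(t)\to1/\sqrt2$ as $t\to\infty$, the function $R_\infty$ extends continuously to $[0,\infty]$, and
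\begin{equation}\label{e:model}
\min_{[0,\infty]}R_\infty=r_d.
\end{equation}

The second lemma says that, in a set of positive reach, two sheets that meet must coincide.

\begin{lemma}\label{l:sheets}
Let $f:M\to\R^k$ be smooth, and suppose that $X=f(M)$ has reach at least $r>0$.
\begin{enumerate}
\item If $f$ is an immersion at $x$, it maps a neighborhood of $x$ diffeomorphically onto a neighborhood of $f(x)$ in $X$.
\item If $f$ is an immersion everywhere, then $f:M\to X$ is a covering. Moreover, if $|f(x)-f(y)|\le r$, then $y$ is joined to $f^{-1}(f(x))$ by a path of $f^*g_E$-length at most $2|f(x)-f(y)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ has positive reach and dimension at most $d$, its tangent cones are convex and of dimension at most $d$ \cite[Theorem 4.8(12), Remark 4.15]{Fed}. Let $D$ be the embedded image of a small closed ball about $x$. At interior points $p$ of $D$ we must then have $\Tan(X,p)=T_pD$. If $z\in X\setminus D$ is close to $f(x)$, its nearest point $p$ in $D$ is interior, and $z-p\perp T_pD$. Then \eqref{e:fed} gives $|z-p|\ge2r$, a contradiction. This proves (1).

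In (2), $f$ is a local homeomorphism from a compact space onto $X$, and so is a covering. The segment from $f(y)$ to $f(x)$ stays within $r/2$ of $X$. There the nearest point map is $2$-Lipschitz \cite[Theorem 4.8(8)]{Fed}. Project the segment to $X$, and lift the resulting path starting from $y$.
\end{proof}

\section{Proof of Theorem \ref{t:exact} and its corollaries}\label{s:sphere}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Write $P=P_{n,d}$, and let $\gamma$ be the image of a great circle, parametrized by arc length $t=\sqrt{P'(1)}\,\theta$. By \eqref{e:add}, Lemma \ref{l:curve} applies with $p(t)=P(\cos\theta)$. Differentiating \eqref{e:add} in $y$ shows that the tangential part of $i_n^d(x)-i_n^d(y)$ at $i_n^d(y)$ has length $|p'(t)|$. So, as in \cite{FA}, the quotient in \eqref{e:fed} is $R(t)$. By \eqref{e:der},
\[
p^{(4)}(0)=\frac{P'(1)+3P''(1)}{P'(1)^2}=K_{n,d}^2.
\]
All pairs of distinct image points arise from $0<\theta\le\pi$ if $n$ is odd, and from $0<\theta\le\pi/2$ if $n$ is even. In either case $p<1$ on this range, and the right endpoint is a critical point. The critical values there are those of $P$, together with $-1$ for odd $n$. The largest is $m_{n,d}$. Now Lemma \ref{l:curve} gives \eqref{e:exact}, and \eqref{e:sin} gives the last assertion.
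\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exact}]
For $n=2$ we have $m_{2,d}=-1/d$ and $K_{2,d}^2=2d/(d+1)$, so both terms in \eqref{e:exact} equal $\sqrt{(d+1)/(2d)}$. For $n\ge3$, $m_{n,d}$ is $\mu_1(n)$ if $n$ is odd and $\mu_2(n)$ if $n$ is even. Since $P_{3,d}(x)=((d+3)x^3-3x)/d$,
\begin{equation}\label{e:m3}
0<m_{n,d}\le\mu_1(3)=\frac2{d\sqrt{d+3}}\qquad(n\ge3),
\end{equation}
with equality only for $n=3$.

(1) We always have $K_{n,d}^2<3$. The bound in \eqref{e:m3} is $1/\sqrt5$ for $d=2$, and is less than $1/3$ for $d\ge3$. This gives both inequalities and the equality case. The constant $1/\sqrt3$ is optimal since $K_{n,d}^2\to3$ as $n,d\to\infty$.

(2) Let $n\ge3$. The first term is the minimum exactly when $m_{n,d}\le1-2/K_{n,d}^2$. For $d\le4$ the right side is negative. For $d\ge11$, note that $K_{n,d}$ increases with $n$, and that $K_{3,d}^2=d(7d+20)/(3(d+2)^2)$ increases with $d$. Hence
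\[
m_{n,d}\le\frac2{11\sqrt{14}}<\frac{53}{1067}=1-\frac2{K_{3,11}^2}\le1-\frac2{K_{n,d}^2}.
\]

(3) The limits follow from $\mu_j(n)\to b_j$. As $b_1>b_2$, they agree exactly when $b_1\le(d-4)/(3d)$. This fails for $d\le4$, and holds for $d\ge6$ by \eqref{e:m3}. For $d=5$ we have $B(t)=3(\sin t-t\cos t)/t^3$, so $b_1\ge-B(2\pi)=3/(4\pi^2)>1/15$, and it fails again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:random}]
Up to a null set, the event $\sup\Phi>u$ says that $a$ lies in the tube of radius $\arccos c$ about $i_n^d(S^d)$. By Theorem \ref{t:exact}, this radius is less than the critical radius in $S^{k-1}$. That is the only condition used in \cite[\S6]{FA} to derive the Euler characteristic identity and the tube formula. For $d=2$, the stated expression is the integral in the corollary to \cite[Proposition 1.3]{FA}, as one checks by putting $c=\cos\rho$ and differentiating in $\rho$.
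\end{proof}

\section{Proof of Theorem \ref{t:general} and Corollary \ref{c:generic}}\label{s:general}

\subsection{Comparison with the model}
For every $T'>0$, Selberg constructed continuous integrable functions $S_-\le\mathbf 1_{[0,w]}\le S_+$ with $\hat S_\pm$ supported in $[-T',T']$ and $\int S_\pm=w\pm2\pi/T'$; see \cite{Vaa}. To make them rapidly decreasing, choose $h$ with $0\le h\le h(0)=1$ and $\hat h\in C_c^\infty(\R)$, and for small $\delta$ put
\[
\psi_-(s)=h(\delta s)S_-(s),\qquad\psi_+(s)=\frac{h(\delta s)S_+(s)}{\min_{0\le s'\le w}h(\delta s')}.
\]
Given $0<T\le\infty$, we may take $T'<T$ close to $T$ and then $\delta$ small. This yields Schwartz functions with
\begin{equation}\label{e:selberg}
\psi_-\le\mathbf 1_{[0,w]}\le\psi_+,\qquad\hat\psi_\pm\in C_c^\infty(-T,T),
\end{equation}
and with $\hat\psi_\pm(0)$ as close as we like to $w\pm2\pi/T$.

It is convenient to work first with the normalization
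\[
I_\lambda=(c_dw\lambda^{d-1})^{-1/2}(\phi_j)_{\lambda_j\in[\lambda,\lambda+w]},
\]
and to write
\[
R_\lambda(x,y)=\frac{|I_\lambda(x)-I_\lambda(y)|^2}{2\dist\big(I_\lambda(x)-I_\lambda(y),\,dI_\lambda(T_yM)\big)}.
\]

\begin{proposition}\label{p:gram}
Let $\lambda\to\infty$ along a sequence. Let $x_\lambda\ne y_\lambda$, with $x_\lambda\to x$, $y_\lambda\to y$ and $t_\lambda=\lambda\dist(x_\lambda,y_\lambda)\to t\in[0,\infty]$. Suppose that
\[
0<T\le\min\{T(x,x),T(x,y),T(y,y)\},\qquad\eps=\frac{2\pi}{wT}<1.
\]
Then for large $\lambda$ we have $I_\lambda(x_\lambda)\ne I_\lambda(y_\lambda)$, and $I_\lambda^*g_E\ge\frac{1-\eps}{2d}\lambda^2g$ at $y_\lambda$. Moreover,
\[
\frac{1-\eps}{\sqrt{1+\eps}}R_\infty(t)-o(1)\le R_\lambda(x_\lambda,y_\lambda)\le\frac{1+\eps}{\sqrt{1-\eps}}R_\infty(t)+o(1).
\]
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Identify $T_{y_\lambda}M$ isometrically with $\R^d$ so that $x_\lambda=\exp_{y_\lambda}(t_\lambda e_1/\lambda)$. We regard functions on $M$ as functions on $\R^d$, by means of $u\mapsto\exp_{y_\lambda}(u/\lambda)$. With $\tau=\min\{t_\lambda,1\}$, define linear functionals by $L_if=\partial_if(0)$ for $1\le i\le d$, and
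\[
L_{d+1}f=\frac{f(t_\lambda e_1)-f(0)}\tau,\qquad
L_{d+2}f=\frac{f(t_\lambda e_1)-f(0)-\tau\,\partial_1f(0)}{\tau^2}.
\]
Let $G_\lambda$ and $H_\lambda$ be the Gram matrices of the vectors $L_iI_\lambda$ and $L_iF$, respectively. For a positive semidefinite matrix $G$ of size $d+2$, put
\[
\alpha(G)=G_{d+1,d+1},\qquad\omega(G)=\min_{z\in\R^d}\,(z,0,1)\,G\,(z,0,1)^{\mathsf T}.
\]
Both are monotone in $G$ and homogeneous of degree one, and $\omega$ is continuous wherever the upper left $d\times d$ block is invertible. The powers of $\tau$ cancel, giving
\begin{equation}\label{e:quot}
R_\lambda(x_\lambda,y_\lambda)=\frac{\alpha(G_\lambda)}{2\sqrt{\omega(G_\lambda)}},\qquad
R_\infty(t_\lambda)=\frac{\alpha(H_\lambda)}{2\sqrt{\omega(H_\lambda)}}.
\end{equation}

The matrices $H_\lambda$ are bounded, by Taylor's theorem, so we may assume $H_\lambda\to H$. The upper left block of $H$ is $1/d$ times the identity, and
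\[
\alpha(H)=\lim2(1-B(t_\lambda))/\tau^2>0.
\]
Since $R_\infty(t)$ is finite, \eqref{e:quot} gives $\omega(H)>0$ and $R_\infty(t)=\alpha(H)/(2\sqrt{\omega(H)})$.

Now let $\hat\psi\in C_c^\infty(-T,T)$. Let $G_\lambda^\psi$ be the matrix obtained by applying the functionals $L_i$ to $\Pi_\lambda^\psi$ in each of its two variables. We claim that
\begin{equation}\label{e:claim}
G_\lambda^\psi\to\hat\psi(0)H.
\end{equation}
Consider $E_\lambda(u,v)=\Pi_\lambda^\psi(u,v)-\hat\psi(0)B(|u-v|)$. By Lemma \ref{l:kernel} at $(y,y)$, it tends to zero locally uniformly. By the bound following \eqref{e:cluster}, its derivatives of each order are locally bounded, uniformly in $\lambda$. Hence $E_\lambda\to0$ in $C^\infty_{\rm loc}$. If $t<\infty$, the $L_i$ are uniformly bounded functionals on $C^2$ of a fixed ball, and \eqref{e:claim} follows.

If $t=\infty$, then $\tau=1$ and we need two further limits. Lemma \ref{l:kernel} at $(x,x)$ gives $E_\lambda(t_\lambda e_1,t_\lambda e_1)\to0$. Lemma \ref{l:kernel} at $(x,y)$ and the decay of $B$ give $E_\lambda(t_\lambda e_1,\cdot)\to0$ locally uniformly, and hence in $C^\infty_{\rm loc}$ as before. This proves \eqref{e:claim}.

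The quadratic form of $G_\lambda^\psi$ is
\[
z\mapsto\frac1{c_d\lambda^{d-1}}\sum_j\psi(\lambda_j-\lambda)\Big(\sum_iz_iL_i\phi_j\Big)^2 .
\]
So \eqref{e:selberg} gives $G_\lambda^{\psi_-}\le wG_\lambda\le G_\lambda^{\psi_+}$. By \eqref{e:claim}, the $G_\lambda$ are bounded, and each limit point $G$ satisfies
\[
(1-\eps)H\le G\le(1+\eps)H.
\]
The first two assertions follow from the entry $\alpha(G)$ and from the upper left block. The last follows from \eqref{e:quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
By compactness, every sequence of pairs of distinct points has a subsequence to which Proposition \ref{p:gram} applies with $T=T_*$. Hence $I_\lambda$ is an injective immersion for large $\lambda$. By \eqref{e:fed} and \eqref{e:model},
\[
\frac{1-\eps}{\sqrt{1+\eps}}\,r_d-o(1)\le\reach I_\lambda(M)\le\frac{1+\eps}{\sqrt{1-\eps}}\,r_d+o(1).
\]
For the upper bound we choose pairs for which $t$ minimizes $R_\infty$.

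By \eqref{e:selberg} and Lemma \ref{l:kernel} on the diagonal, $\big||I_\lambda|^2-1\big|\le\eps+o(1)$ uniformly on $M$. The map $i_\lambda$ is $I_\lambda$ divided by the constant $(V^{-1}\int_M|I_\lambda|^2)^{1/2}$, and the theorem follows.
\end{proof}

\subsection{Metrics without focusing}
The following is a two point version of an observation in \cite[\S5]{SZ}.

\begin{lemma}\label{l:analytic}
Let $g$ be real analytic, and let $J\subset(0,\infty)$ be an interval. Suppose that a positive measure of geodesics from $x$ reach $y$ at times in $J$. Then, for some $t\in J$, every geodesic from $x$ reaches $y$ at time $t$ and returns to $x$ at time $2t$.
\end{lemma}

\begin{proof}
The analytic set $\exp_x^{-1}(y)$ is a countable union of connected submanifolds. By Gauss's lemma, the norm is constant on each. So only countably many times occur, and for some $t\in J$ the analytic set $\{\xi\in S_xM:\exp_x(t\xi)=y\}$ has positive measure. It is therefore all of $S_xM$.

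The flow at time $t$ thus maps $S_xM$ injectively into $S_yM$, and it is onto by invariance of domain. Reversing directions, every geodesic from $y$ reaches $x$ at time $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:generic}]
In cases (1) and (2), the differential of $\exp_x$ has rank at least two everywhere; in (2) this is Gauss's lemma in each factor. So $\exp_x^{-1}(y)$ lies in countably many submanifolds of dimension $d-2$, and its radial projection to $S_xM$ is null.

In case (3), if $T_*<\infty$, then by Lemma \ref{l:analytic} all geodesics from some point return at a common time. By B\'erard-Bergery's theorem \cite[Theorem 7.37]{Bes}, this forces $\pi_1(M)$ to be finite.

For (4), let $U_m$ be the set of metrics such that, for all $x,y$, the directions at $x$ that reach $y$ at a time in $[1/m,m]$ have measure less than $1/m$. These sets of directions are compact and depend upper semicontinuously on $(g,x,y)$. Their measures are therefore upper semicontinuous, and $U_m$ is open since $M$ is compact.

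Let $Z_m$ be the closed set of metrics for which all geodesics from some point return at a common time in $[2/m,2m]$. Sogge and Zelditch \cite[\S6]{SZ} proved that, for a residual set of metrics, the looping directions are null at every point. So $Z_m$ is nowhere dense. Analytic metrics are dense, and by Lemma \ref{l:analytic} those outside $Z_m$ lie in $U_m$. Hence $U_m$ is dense. Finally, $T_*=\infty$ on $\bigcap_mU_m$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

Use polar coordinates $(r,\vartheta)\in[0,\pi]\times S^{d-1}$ on $S^d$, with poles $x_+$ at $r=0$ and $x_-$ at $r=\pi$. For small $b>0$, consider the Cheeger deformation
\[
g_b=dr^2+f(r)^2d\vartheta^2,\qquad f(r)^{-2}=\sin^{-2}r+b.
\]
Its dual metric is that of the round metric $g_0$ plus $b$ times the squared angular momentum. So $g_b$ is analytic, and tends to $g_0$ as $b\to0$. It is invariant under $O(d)$ and under $r\mapsto\pi-r$.

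\subsection{Geodesics}
Along a unit speed geodesic, $J=f^2|\dot\vartheta|$ is constant, and
\[
\dot r^2+\frac{J^2}{\sin^2r}=1-bJ^2=:\Omega^2,\qquad\ddot r=\frac{J^2\cos r}{\sin^3r}.
\]
Hence $z=\cos r$ satisfies $\ddot z=-\Omega^2z$. Suppose that the geodesic leaves a point $x=(r_0,\vartheta_0)$, not a pole, at angle $\alpha$ to the meridian. Then $J=f(r_0)\sin\alpha$ and
\[
z(t)=\cos r_0\cos\Omega t-\Omega^{-1}\sin r_0\cos\alpha\sin\Omega t.
\]
If all these geodesics met at a time $t>0$, comparing $\alpha$ with $\pi-\alpha$ would give $\sin\Omega t=0$ for all $0\le\alpha<\pi/2$. This is impossible, since $\Omega$ is continuous and not constant in $\alpha$. By Lemma \ref{l:analytic},
\begin{equation}\label{e:nonpolar}
T(x,y)=\infty\qquad\text{for all }x\ne x_\pm\text{ and all }y.
\end{equation}
Taking $y=x$ and using Fubini's theorem, we see that $g_b$ is aperiodic. From a pole, all geodesics reach the other pole at time $\pi$ and return at time $2\pi$, while only two directions lead to any other point. Thus $T_*=\pi$.

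\subsection{Frequencies}
Let $a=(d-1)/2$ and $h=(1+b\sin^2r)^{-a/2}$. Multiplication by $h$ is unitary from $L^2(g_b)$ to $L^2(g_0)$, and
\[
-h\,\Delta_{g_b}h^{-1}=-\Delta_{g_0}-b\,\Delta_\vartheta+W,\qquad W=h^{-1}\Delta_{g_0}h.
\]
Take $b$ so small that $\|W\|_\infty<a^2$. Let $\nu_0<\nu_1<\cdots$ be the frequencies of the zonal eigenfunctions, meaning those independent of $\vartheta$. The min-max principle gives $|\nu_j^2-(j+a)^2+a^2|<a^2$. So the numbers $\delta_j=j+a-\nu_j$ are positive and tend to zero. It follows that $\delta_{j+1}<\delta_{j-1}$ for infinitely many even $j$, and for these
\[
\nu_{j+1}-\nu_{j-1}>2.
\]
Next apply min-max to functions $v(r)\vartheta_i$, on which $-\Delta_\vartheta=d-1$. We obtain eigenfunctions $v(r)\vartheta_1,\dots,v(r)\vartheta_d$ with a common frequency $\nu_j'=j+a+O(1/j)$. The radial equation has indices $1$ and $1-d$ at each pole, so $v'(0)$ and $v'(\pi)$ are nonzero.

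Given $0<w\le2$, for each large $j$ as above we can choose $\lambda$ with
\[
\nu_j'\in[\lambda,\lambda+w]\subset(\nu_{j-1},\nu_{j+1}).
\]
Then $i_\lambda$ is an immersion at both poles. In a basis of separated eigenfunctions, only the zonal ones are nonzero at the poles. The only one that can occur in this window has frequency $\nu_j$. It has $j$ zeros, and so is even under $r\mapsto\pi-r$. Therefore $i_\lambda(x_+)=i_\lambda(x_-)$.

\subsection{Vanishing of the reach}
Suppose that $i_\lambda(S^d)$ has positive reach. By Lemma \ref{l:sheets}(1), there is a unique diffeomorphism $\sigma$, from a small ball about $x_+$ to a neighborhood of $x_-$, with $i_\lambda\circ\sigma=i_\lambda$. As $i_\lambda$ is $O(d)$-equivariant, uniqueness shows that $\sigma$ commutes with $O(d)$. In particular it preserves stabilizers, so that
\[
\sigma(r,\vartheta)=(\pi-\tilde r(r),\pm\vartheta),
\]
with a fixed sign.

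Both $\sigma$ and the isometry $\sigma_0(r,\vartheta)=(\pi-r,\pm\vartheta)$ preserve $i_\lambda^*g_E$, which is positive definite near the poles. Comparing the lengths of meridian arcs issuing from the poles gives $\tilde r(r)=r$. So $i_\lambda\circ\sigma_0=i_\lambda$ near $x_+$, and then everywhere, by analyticity. Thus $i_\lambda$ identifies $(\pi/4,\vartheta)$ with one of the two points $(3\pi/4,\pm\vartheta)$. By \eqref{e:nonpolar} and Proposition \ref{p:gram} with $T=\infty$, this is false for large $\lambda$. Hence the reach is zero for all large $\lambda$ in our sequence. \qed

\section{Proof of Theorem \ref{t:zoll}}\label{s:zoll}

\subsection{The cluster kernel}
Let $M$ be a Zoll manifold, with geodesic flow $\varphi^t$. By \cite{CdV}, there is a self-adjoint pseudodifferential operator $Q$ of order $-1$, commuting with $\Lambda$, such that $N=\Lambda-\beta+Q$ has integer spectrum. For large $n$, the projection $\Pi_n$ onto $\ker(N-n)$ is the projection onto the $n$-th cluster. Its kernel near the diagonal is studied in \cite{CGK}; our concern is with distant points.

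The $n$-th cluster consists of the frequencies in $[n+\beta-\frac34,n+\beta+\frac34]$, and $T(x,x)=2\pi$ for all $x$. So Proposition \ref{p:gram} applies with $w=3/2$ and $\eps=2/3$ whenever the two sequences of points have the same limit.

Let $\mu_x$ be the image of the uniform probability measure on $[0,2\pi)\times S_xM$ under the injective map $(t,\xi)\mapsto\varphi^t\xi$. For $A$ of order $0$ with principal symbol $a$, we have, uniformly in $x$,
\begin{equation}\label{e:defect}
\langle A\Pi_n\delta_x,\Pi_n\delta_x\rangle=c_dn^{d-1}\int a\,d\mu_x+O(n^{d-2}).
\end{equation}
Indeed, by Egorov's theorem, the average $\bar A$ of $e^{itN}Ae^{-itN}$ over a period is a pseudodifferential operator whose principal symbol $\bar a$ is the average of $a$ along the flow. Moreover,
\[
\Pi_nA\Pi_n=\Pi_n\bar A=\frac1{2\pi}\int_{\R/2\pi\mathbb Z}e^{int}e^{-itN}\bar A\,dt.
\]
Since geodesics are simple, $(e^{-itN}\bar A)(x,x)$ is singular only at $t=0$ modulo $2\pi$. Near $t=0$ it is the Fourier transform of a symbol in $s$ equal to $(2\pi)^{-d}s^{d-1}\int_{S_xM}\bar a+O(s^{d-2})$ as $s\to\infty$ \cite[Proposition 29.1.2]{H4}. This proves \eqref{e:defect}.

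The vector $i_n(x)$ is a constant multiple of the coefficient vector of $\Pi_n\delta_x$. Taking $A=1$ shows that $|i_n|\to1$ uniformly, and that $i_n$ differs from the map in Proposition \ref{p:gram} by a factor bounded above and below. In particular, $i_n^*g_E\ge cn^2g$ for large $n$, with $c>0$.

\begin{lemma}\label{l:twins}
\begin{enumerate}
\item Suppose that, along a subsequence, $x_n\to x$, $y_n\to y\ne x$ and $|i_n(x_n)-i_n(y_n)|\to0$. Then $x$ and $y$ are twins.
\item If $x$ and $y$ are twins, then $|i_n(x)-i_n(y)|\to0$ along the even or along the odd integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Operators of order $0$ are bounded on $L^2$, so \eqref{e:defect} gives $\mu_x=\mu_y$. Comparing supports, the geodesic in each direction $\xi\in S_xM$ passes through $y$, at a unique time $t(\xi)\in(0,2\pi)$. The function $t(\xi)$ has closed graph, and so is continuous. It is smooth, by the implicit function theorem applied to a hypersurface through $y$ transverse to the geodesic. By Gauss's lemma it is constant, and since $t(-\xi)=2\pi-t(\xi)$, it equals $\pi$. The same holds with $x$ and $y$ exchanged, so $\varphi^\pi(S_xM)=S_yM$. The equality $\mu_x=\mu_y$ now says that this map preserves measure.

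(2) The operator $e^{i\pi N}$ is a Fourier integral operator associated with $\varphi^\pi=\varphi^{-\pi}$. The subprincipal symbol of $N$ is constant. Hence the principal symbol of $e^{i\pi N}$ is the canonical half-density on the graph, times a locally constant section of the Maslov bundle \cite{DG}.

The distribution $\delta_x$ is Lagrangian with respect to $T_x^*M\setminus0$, and its symbol is the Euclidean half-density. As $x$ and $y$ are twins, the homogeneous extension of $\varphi^\pi$ carries this half-density to the Euclidean half-density on $T_y^*M\setminus0$. That set is connected, so the Maslov factor is constant on it. Therefore, modulo a smooth function,
\[
e^{i\pi N}\delta_x=c\,\delta_y+A\delta_y,
\]
with $c\in\mathbb C$ and $A$ of order $-1$. The bound following \eqref{e:cluster}, applied to $A^*$, gives $\|\Pi_nA\delta_y\|^2=O(n^{d-3})$. Applying $\Pi_n$, we obtain
\[
(-1)^ni_n(x)=c\,i_n(y)+O(1/n).
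\]
Both $i_n(x)$ and $i_n(y)$ are real, with norms tending to $1$. So $c=\pm1$, and (2) follows.
\end{proof}

\subsection{Completion of the proof}
The round sphere is covered by Corollary \ref{c:exact}. Suppose next that $M$ has no twins, but that the reach tends to zero along a subsequence. Then there are $x_n\ne y_n$ such that either $i_n(x_n)=i_n(y_n)$, or $i_n$ is an embedding and the quotient in \eqref{e:fed} tends to zero. That quotient is at least half the chord, so in both cases $|i_n(x_n)-i_n(y_n)|\to0$. Pass to limits $x$ and $y$. Proposition \ref{p:gram} excludes $x=y$, and Lemma \ref{l:twins}(1) excludes $x\ne y$. This proves sufficiency.

Conversely, suppose that $\reach i_n(M)\ge r>0$ for all large $n$, and that $x,y$ are twins. Let $n$ run through the parity class given by Lemma \ref{l:twins}(2). By Lemma \ref{l:sheets}(2) and the bound $i_n^*g_E\ge cn^2g$, the map $i_n$ is a covering of its image, and there are $y_n\to y$ with $i_n(y_n)=i_n(x)$. So for large $n$ the covering has at least two sheets.

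Now fix any $z\in M$, and choose $z_n\ne z$ with $i_n(z_n)=i_n(z)$. A limit point $z'$ of $(z_n)$ differs from $z$, by Proposition \ref{p:gram}. It is thus a twin of $z$, by Lemma \ref{l:twins}(1). Since geodesics are simple, every geodesic from $z$ first meets $z'$ at time $\pi$. Hence $\dist(z,z')=\pi$, all geodesics from $z$ minimize exactly up to time $\pi$, and the cut locus of $z$ is $\{z'\}$.

A closed manifold in which the cut locus of every point is a single point is a round sphere, by the theorem of Green, Berger, Kazdan, Weinstein and Yang; see \cite[Appendices D and E]{Bes} and \cite{Y}. \qed

\section{Some closing comments}\label{s:closing}

When $T_*=\infty$, one may also normalize pointwise, as in \cite{FYA}. Applying \eqref{e:selberg} to the Gram matrix of two point evaluations gives
\[
\langle I_\lambda(x),I_\lambda(y)\rangle=B(\lambda\dist(x,y))+o(1)
\]
uniformly. The kernel of $I_\lambda/|I_\lambda|$ then has the same asymptotics and satisfies the same derivative bounds. By the proof of \eqref{e:claim}, its Gram matrices converge to $H$, so its reach also tends to $r_d$. By \eqref{e:sin}, the tube formula for the associated monochromatic random waves is exact, for large $\lambda$, at any fixed radius below $\arcsin r_d$.

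Theorems \ref{t:general} and \ref{t:sharp} identify exactly the values of $wT_*$ that guarantee a uniform lower bound. They do not decide the question for each individual manifold with $wT_*\le2\pi$; we have done that only for the clusters of Zoll manifolds. Theorem \ref{t:zoll} suggests that the answer depends on whether the focusing maps preserve measure. The triaxial ellipsoid, whose geodesics refocus at the umbilic points, would be a natural first case.

\end{document}
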